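\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathcal G}
\newcommand{\HH}{\mathcal H^2}
\newcommand{\C}{\mathcal C}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title[The $H^{-1}$-energy of stacks of layers]{The $H^{-1}$-energy of stacks of layers: onions in copolymer--homopolymer blends}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the sharp-interface $H^{-1}$-energy of a copolymer--homopolymer blend in $\R^3$ at large mass, with no restriction on the geometry. Unless a surface tension vanishes, the copolymer forms a thick drop, of some size $R$, and not a thin membrane. When the homopolymer strongly prefers one block we find the minimal energy to three terms, which come from the volume ($R^3$), the surface ($R^2$), and the curvature of the layers ($R$). Almost minimisers are then onions: balls filled with about $R/2$ nested closed interfaces. For a nearly neutral homopolymer onions are not optimal.

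Behind this lies a compactness and lower bound theorem for drops of any shape. At order $R$ the layers organise into a curl-free line field, and the energy is bounded below by an explicit bending energy of this field. The bound is attained for balls and for tubular neighbourhoods of surfaces.

The proofs rest on an exact identity that writes the excess energy as a sum of nonnegative densities, on the regularity of almost minimal surfaces, and on a duality argument.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the functional
\begin{equation}\label{def:F}
F(U,V):=c_0P(U\cup V)+c_uP(U)+c_vP(V)+\|1_U-1_V\|_{H^{-1}}^2,
\qquad
\|w\|_{H^{-1}}^2:=\iint\frac{w(x)w(y)}{4\pi|x-y|},
\end{equation}
where $P$ is the perimeter. It is defined on \emph{configurations}, by which we mean pairs of disjoint bounded sets $U,V\subset\R^3$ of finite perimeter and equal volume. We write $W:=U\cup V$. We want to know the value of
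\[
m(M):=\inf\{F(U,V):|U|=|V|=M\}
\]
for large $M$, and the shape of the configurations that nearly attain it.

The coefficients are nonnegative, with $c_u+c_v>0$. After a dilation, and after exchanging $U$ and $V$ if necessary, we can assume that
\[
c_u+c_v=\tfrac43,\qquad c_v\le c_u.
\]
We set $\sigma:=c_0+c_v$, and define $R$ by $\frac43\pi R^3=2M$. Our first main result says that if $\sigma>0$ and $c_v$ is below a universal constant, then
\begin{equation}\label{devel}
m(M)=2M+4\pi\sigma R^2+\frac{28\pi}{15}R+o(R)\qquad\text{as }M\to\infty .
\end{equation}
The first term is the energy of flat alternating layers of $U$ and $V$ of thickness~$2$. The second is the surface energy of a ball. The third is the cost of bending the layers into concentric spheres, and we prove that almost minimisers have this structure.

The third term is the value at $n(x)=x/|x|$ of
\begin{equation}\label{def:G0}
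\G_0:=\frac12\int q(\nabla n)\,dx,\qquad q(A):=\frac15(\tr A)^2+\frac1{15}|A|^2 ,
\end{equation}
integrated over the unit ball. Our second main result derives $\G_0$ from $F$ for drops of any shape. We describe the background before giving the precise statements.

\subsection{Motivation}

The functional $F$ models a blend of a diblock copolymer with a homopolymer~\cite{CR}. The two blocks occupy $U$ and $V$, and the homopolymer fills the rest of space. The perimeters penalise contact between different species, and the $H^{-1}$-norm stands for the chemical bond between the blocks. Among the structures seen in experiments and simulations are drops made of concentric shells, known as onions~\cite{KHH,OI}.

Van Gennip and Peletier characterised the minimisers of $F$ in one dimension. In higher dimensions they bounded $m(M)$ above and below by different multiples of $M$~\cite{vGP08}, and they analysed the linear stability of flat layers~\cite{vGP09}. In~\cite{vGP11} they showed that the $H^{-1}$-norm of a thin tubular neighbourhood contains the elastica energy of the central curve. They present this as a step towards a question that they leave open: what do such energies do when no geometry is imposed? Do they \emph{partially localise}, that is, select structures that are thin in one direction and extended in the others? Does a bending energy then appear by itself?

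We address these questions for global minimisation of $F$ in three dimensions. Thin structures lose as soon as $\sigma>0$. A bending energy does appear, but it is carried by a stack with an unbounded number of layers. The limit object is therefore a field of normal directions instead of a single surface.

\subsection{Surface tensions and localisation}

The cost per unit area of a $U$--$V$ interface is $c_u+c_v$. The costs of contact with the homopolymer are $c_0+c_u$ for $U$ and $\sigma$ for $V$, so that $\sigma$ is the smaller of the two. The following result holds for all values of the coefficients.

\begin{theorem}\label{th:bounds}
There are universal constants $c,C>0$ such that the following holds for $R\ge C$.
\begin{enumerate}
\item If $\sigma=0$, then $0\le m(M)-2M\le C$.
\item If $\sigma>0$, then $c\sigma R^2\le m(M)-2M\le4\pi\sigma R^2+C(R+\sigma)$. If moreover a configuration with $|U|=M$ satisfies $F\le2M+\lambda\sigma R^2$ with $1\le\lambda\le cR$, then $W$ fills at least half of some ball of radius $cR/\lambda$.
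\end{enumerate}
\end{theorem}

\subsection{Stacks of layers}

Let $\Lambda$ be the $4$-periodic function that equals $1$ on $(0,2)$ and $0$ on $(2,4)$. A \emph{line field} on a bounded open set $\Omega$ is a measurable map $Q=n\otimes n$ with $|n|=1$. The vector $n$ is determined only up to its sign.

\begin{definition}\label{def:conv}
Let $R_k\to\infty$. Configurations $(U_k,V_k)$ \emph{converge to $(\Omega,Q)$ at scale $R_k$} if $|(R_k^{-1}W_k)\triangle\Omega|\to0$ and, for every $L>0$,
\[
\int_\Omega\ \min_{t\in\R}\int_{B_L}\bigl|1_{U_k}(R_kx+y)-\Lambda(n(x)\cdot y+t)\bigr|\,dy\,dx\longrightarrow0 .
\]
\end{definition}

In words, near most points $R_kx$ one sees flat layers with normal $n(x)$.

If $Q$ is of class $H^1$ on a ball, then $n$ can be chosen of class $H^1$ on that ball~\cite{BZ}. For a Lipschitz set $\Omega$ with outer normal $\nu_\Omega$, we call $Q$ \emph{admissible} if
\[
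Q\in H^1(\Omega),\qquad \curl n=0\text{ for these local choices of $n$},\qquad Q\nu_\Omega=\nu_\Omega\text{ on }\partial\Omega .
\]
Then $\nabla n$ is a symmetric form on $n^\perp$, the second fundamental form of the layers, and $\G_0(Q):=\frac12\int_\Omega q(\nabla n)$ does not depend on the sign of $n$. If $H$ and $K$ are the sum and the product of the principal curvatures, then $q=\frac4{15}H^2-\frac2{15}K$.

There are two basic examples. One is a ball with the radial field. The other is the tubular neighbourhood $T_a\Sigma:=\{\dist(\cdot,\Sigma)<a\}$ of a smooth closed surface, with $a$ smaller than the reach of $\Sigma$ and with $n$ the normal of the parallel surfaces.

\subsection{Onions}

\begin{theorem}\label{th:onion}
There is a universal constant $c_*>0$ such that \eqref{devel} holds whenever $c_v\le c_*$ and $\sigma>0$. For such coefficients, let $(U_k,V_k)$ be configurations with $|U_k|=M_k\to\infty$ and $F(U_k,V_k)\le m(M_k)+o(R_k)$. After suitable translations the following holds.
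\begin{enumerate}
\item $(U_k,V_k)$ converges at scale $R_k$ to the unit ball with $n(x)=x/|x|$.
\item There are sets $E_k$ with $C^1$ boundary and $|E_k\triangle U_k|=o(R_k)$, and distinct connected components $\Gamma_1,\dots,\Gamma_{N_k}$ of $\partial E_k$, each enclosing the origin, such that
\[
N_k=\bigl(\tfrac12+o(1)\bigr)R_k\qquad\text{and}\qquad\max_j\,\max_{x\in\Gamma_j}\bigl||x|-2j\bigr|=o(R_k).
\]
\end{enumerate}
\end{theorem}

Note that $U_k$ has volume of order $R_k^3$, and is modified only on a set of volume $o(R_k)$. The smallness of $c_v$ means that the homopolymer strongly prefers $V$ to $U$. Some condition of this kind is necessary.

\begin{proposition}\label{prop:neutral}
For every $c_0\ge0$ there is $c^*<\frac23$ such that, if $c^*<c_v\le c_u$, then
\[
\limsup_{M\to\infty}R^{-2}\bigl(m(M)-2M\bigr)<4\pi\sigma .
\]
\end{proposition}

The better competitor is a prolate spheroid filled with flat layers.

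\subsection{Compactness and lower bound}

We separate the energy of the layers from that of the outer surface by defining the \emph{excess energy}
\[
\G(U,V):=\tfrac43P(U)+\|1_U-1_V\|^2_{H^{-1}}-2|U|,
\]
so that
\begin{equation}\label{eq:FG}
F-2|U|=\G+c_0P(W)+c_v\bigl(P(V)-P(U)\bigr).
\end{equation}

\begin{theorem}\label{th:limit}
Let $\Omega\subset\R^3$ be a bounded open Lipschitz set and $R_k\to\infty$. Let $(U_k,V_k)$ be configurations such that
\begin{itemize}
\item $|(R_k^{-1}W_k)\triangle\Omega|\to0$;
\item $P(W_k;R_k\Omega')=O(R_k)$ for every open set $\Omega'\Subset\Omega$;
\item $\G(U_k,V_k)=O(R_k)$.
\end{itemize}
Then a subsequence converges at scale $R_k$ to $(\Omega,Q)$ for some admissible $Q$, and along any such subsequence
\[
\liminf_{k\to\infty}R_k^{-1}\G(U_k,V_k)\ge\G_0(Q).
\]
If $(\Omega,Q)$ is a ball or a tubular neighbourhood as above, then it is the limit of configurations with these three properties for which $R_k^{-1}\G(U_k,V_k)\to\G_0(Q)$.
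\end{theorem}

The choice $W_k=R_k\Omega$ is allowed. The compactness and the lower bound thus also apply to a pure copolymer melt in a container whose wall repels $U$.

\subsection{Discussion}

\subsubsection{Related work}
For $W$ equal to the whole domain, $F$ is the Ohta--Kawasaki energy. Alberti, Choksi, and Otto~\cite{ACO} proved that its minimisers distribute their energy uniformly. Reggiani~\cite{Re} recently proved that the energy of flat layers is a sharp lower bound for it, under periodic and Neumann conditions. The leading term in~\eqref{devel} is the counterpart of that bound for blends, and we prove it independently. Our concern is with the next two orders.

The closest predecessors of Theorem~\ref{th:limit} are planar, and have a Wasserstein distance in place of the $H^{-1}$-norm. Peletier and R\"oger~\cite{PR} derived the elastica energy of a single bilayer. Peletier and Veneroni~\cite{PV} derived a line field and a bending energy for stripes that fill a domain, and our notion of admissible field is modelled on theirs. Both papers use the decomposition into transport rays, which is not available for the $H^{-1}$-norm. For the $H^{-1}$-energy with $\sigma=0$, Du, Scott, and Xu~\cite{DSX} expand the energy of radially symmetric bilayers and conjecture a limit of Helfrich type. We do not study the shape of minimisers in that case.

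Several of our tools have earlier sources. Comparing the perimeter with translations of the set is a device used in~\cite{GR,KS}. Replacing a set by a nearby almost minimiser of perimeter follows the selection principle of~\cite{CL}. The null Lagrangian in Section~\ref{sec:onion} is used as in~\cite{Lin}.

\subsubsection{Extensions}
Several questions remain open. We do not prove that $m(M)$ is attained, although our results apply to minimisers whenever they exist. We do not locate the transition between Theorem~\ref{th:onion} and Proposition~\ref{prop:neutral}. Finally, Theorem~\ref{th:limit} gives $\Gamma$-convergence only at balls and tubular neighbourhoods. A complete result would follow if these were the only connected sets that carry an admissible field.

\subsection{Structure of the paper}

Section~\ref{sec:calc} contains the calculation that produces $q$ and the matching upper bounds. In Section~\ref{sec:identity} we prove the identity for $\G$ and Theorem~\ref{th:bounds}. Section~\ref{sec:param} describes the interface where the excess energy is small. Theorem~\ref{th:limit} is proved in Section~\ref{sec:limit}, Theorem~\ref{th:onion} in Section~\ref{sec:onion}, and Proposition~\ref{prop:neutral} in Section~\ref{sec:neutral}.

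\section{A calculation along normal lines}\label{sec:calc}

We first compute the energy of one curved pair of half-layers.

\begin{lemma}\label{lem:mono}
Let $\Sigma$ be a smooth closed surface with reach larger than $1$, whose second fundamental form satisfies $|A|\le\e\le\frac14$ and $|\nabla A|\le\e^2$. Then $T_1\Sigma$ can be cut along a surface $\Gamma$ into sets $U$ and $V$ of equal volume, with $V$ on a side of our choice. There is a vector field $Y$, vanishing outside $T_1\Sigma$, such that $\dv Y=1_U-1_V$ in $\R^3$ and
\[
\tfrac43\HH(\Gamma)+\int|Y|^2-2|U|=\int_\Sigma\bigl(q(A)+O(\e^3)\bigr).
\]
\end{lemma}

\begin{proof}
In normal coordinates $x+t\nu(x)$ the volume element is $J=1+Ht+Kt^2$. On each normal segment we use the volume coordinate
\[
\tau:=t+\tfrac H2(t^2-1)+\tfrac K3t^3\in(-\ell,\ell),\qquad \ell:=1+\tfrac K3,\qquad d\tau=J\,dt .
\]
Let $U=\{\tau<0\}$, $V=\{\tau>0\}$, and $Y=(\ell-|\tau|)J^{-1}\nu$. Then $|U|=|V|$ and $\dv Y=1_U-1_V$.

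The interface lies at $t_0=H/2+O(\e^3)$, and $|\nabla t_0|=O(\e^2)$. Its area element is therefore $1+H^2/2+O(\e^3)$. From $d(J^2)/d\tau=2H+4Kt$ and $t=\tau+O(\e)$ we obtain
\[
J^{-2}=1-H^2-2H\tau+(4H^2-2K)\tau^2+O(\e^3).
\]
Per unit area of $\Sigma$, the field $Y$ thus contributes
\[
\int_{-\ell}^\ell(\ell-|\tau|)^2J^{-2}\,d\tau=\tfrac23(1+K-H^2)+\tfrac1{15}(4H^2-2K)+O(\e^3).
\]
Adding $\frac43(1+H^2/2)-2\ell$ leaves $\frac1{15}(4H^2-2K)=q(A)$.
\end{proof}

We now stack an even number of these structures around parallel surfaces at distance $2$. We orient them alternately, so that equal phases touch and $V$ lies on the outside. Since $\|\dv Y\|^2_{H^{-1}}\le\int|Y|^2$, the excess $\G$ of the stack is at most the sum of the expressions in the lemma. Also $P(V)=P(U)+P(W)$, so that $F=2|U|+\G+\sigma P(W)$.

For the onion we take $2N$ concentric spheres, with $N=\lfloor R/4\rfloor-2$. The constraint $|U|=M$ fixes the outer radius of $W$ as $R+O(R^{-2})$ and leaves a central cavity of bounded radius, at least $8$. A sphere of radius $\rho$ contributes $\frac{56\pi}{15}+O(1/\rho)$. Hence
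\begin{equation}\label{upper}
m(M)\le2M+4\pi\sigma R^2+\frac{28\pi}{15}R+C(\log R+\sigma).
\end{equation}
If $\sigma=0$, two concentric spheres with radius of order $M^{1/2}$ give $m(M)\le2M+C$.

The same onions are a recovery sequence for the ball in Theorem~\ref{th:limit}. For $\Omega=T_a\Sigma$ we use $2\lfloor aR_k/2\rfloor$ surfaces parallel to $R_k\Sigma$, placed symmetrically. In both cases $R_k^{-1}\G$ is bounded above by a Riemann sum for $\G_0(Q)$ plus $o(1)$. Together with the lower bound, this proves the last statement of that theorem.

\section{An identity for the excess energy}\label{sec:identity}

Define the truncated Coulomb kernels $G_r(z):=1_{\{|z|<r\}}/(4\pi|z|)$. Their integral is $r^2/2$ and their Fourier multiplier is $(1-\cos r|k|)/|k|^2$. Write $t_U(z):=|U\triangle(U+z)|$. We have $t_U(z)\le\int_{\partial^*U}|z\cdot\nu|$, and $\int G_2(z)|z\cdot\nu|\,dz=\frac43$ for every unit vector $\nu$. Therefore
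\[
D(U):=\tfrac43P(U)-\int G_2\,t_U\ \ge\ 0 .
\]
We also use the wave operator $\C:=\cos\sqrt{-\Delta}$. By Kirchhoff's formula,
\begin{equation}\label{kirchhoff}
\C\xi(x)=\partial_r\bigl(r\,\mathcal M_r\xi(x)\bigr)\big|_{r=1},
\end{equation}
where $\mathcal M_r\xi(x)$ is the mean of $\xi$ over $\partial B(x,r)$. So $\C$ is symmetric, enlarges supports by at most $1$, and costs one derivative in $C^j$-norms. On functions of a single coordinate it is the average of the translations by $\pm1$.

\begin{lemma}\label{lem:identity}
For a configuration $(U,V)$, let $\phi$ be the Newtonian potential of $1_U-1_V$. Set $\psi:=2G_1*1_U$ and $\Xi:=\nabla(\phi-\psi)$. Then
\begin{equation}\label{identity}
\G(U,V)=D(U)+\int|\Xi|^2+2\int_{W^c}\psi ,
\end{equation}
and, with $u:=2\cdot1_U-1$,
\begin{equation}\label{eq:Xi}
\int\Xi\cdot\nabla\xi=\int u\,\C\xi+\int_{W^c}\xi\qquad\text{for all }\xi\in C_c^\infty(\R^3).
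\end{equation}
\end{lemma}

\begin{proof}
We have $1_U-1_V=u+1_{W^c}$ and $\int\psi=|U|$. Hence
\[
\|1_U-1_V\|^2_{H^{-1}}-\int|\Xi|^2=2\int(1_U-1_V)\psi-\int|\nabla\psi|^2
=4\int_U\psi-\int|\nabla\psi|^2-2|U|+2\int_{W^c}\psi .
\]
The first two terms on the right form a quadratic form in $1_U$, with multiplier
\[
\frac{8(1-\cos|k|)-4(1-\cos|k|)^2}{|k|^2}=2\,\frac{1-\cos2|k|}{|k|^2}.
\]
Their sum is therefore $2\int_UG_2*1_U=4|U|-\int G_2t_U$, which gives~\eqref{identity}. Equation~\eqref{eq:Xi} follows from $-\Delta\psi=u-\C u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:bounds}]
The upper bounds were proved in Section~\ref{sec:calc}. Let
\[
\Pi:=\int_{W^c}G_1*1_W=\frac12\int G_1t_W\le\frac1{12}P(W).
\]
We apply~\eqref{identity} to both $(U,V)$ and $(V,U)$, and keep only the last term. Since $c_v\le c_u$, this gives
\[
F-2M=\tfrac34c_u\G(U,V)+\tfrac34c_v\G(V,U)+c_0P(W)\ge3c_v\Pi+c_0P(W)\ge3\sigma\Pi .
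\]
The function $t_W$ is subadditive. Averaging $t_W(z)\le t_W(z')+t_W(z-z')$ over $|z'|<\frac12$ gives $t_W(z)\le C\Pi$ for $|z|\le\frac12$, and hence $t_W(z)\le C(1+|z|)\Pi$ for all $z$. We average $|W\cap(W+z)|=|W|-\frac12t_W(z)$ over $z\in B_\rho$, with $\rho\ge1$, and find
\[
\sup_x\frac{|W\cap B(x,\rho)|}{|B_\rho|}\ge1-\frac{C\rho\,\Pi}{R^3}.
\]
For $\rho=2R$ the left-hand side is at most $\frac18$, so that $\Pi\ge cR^2$. If $\Pi\le\lambda R^2/3$, then $\rho=cR/\lambda$ gives the half-filled ball.
\end{proof}

\section{Parametrising the interface}\label{sec:param}

\subsection{Regularisation}

Fix a configuration. The sets of finite volume form a complete metric space for the distance $|E\triangle E'|$. On this space $E\mapsto\int G_2t_E$ has Lipschitz constant at most $4$, so $D$ is lower semicontinuous. Ekeland's variational principle~\cite{Ek} gives a set $E$ such that
\begin{equation}\label{ekeland}
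D(E)+|E\triangle U|\le D(U)
\end{equation}
and $D(E)\le D(E')+|E\triangle E'|$ for all $E'$. The second property implies
\begin{equation}\label{almostmin}
P(E)\le P(E')+4|E\triangle E'|\qquad\text{for all }E'.
\end{equation}
We use three standard facts about sets in $\R^3$ that satisfy~\eqref{almostmin} for compactly supported variations~\cite[Chapters 21, 26, 28]{Ma}.
\begin{itemize}
\item After a change on a null set, $\partial E$ is an embedded $C^1$ surface without singular points.
\item For $x\in\partial E$ and $r\le1$ we have $|E\cap B(x,r)|\ge cr^3$ and $\HH(\partial E\cap B(x,r))\le Cr^2$.
\item Every sequence of such sets has a subsequence that converges to such a set, with locally $C^1$ convergence of the boundaries.
\end{itemize}
In particular our set $E$ is bounded.

By the area formula, $D(E)=\int\mathfrak d$, where
\[
\mathfrak d(x):=\int G_2(z)\,\omega(x,z)\,dz,\qquad
\omega(x,z):=\#\{t\in(0,1):x+tz\in\partial E\}-|1_E(x+z)-1_E(x)| .
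\]
For almost every $(x,z)$, the number $\omega$ is nonnegative, and it vanishes exactly when the segment meets $\partial E$ at most once. We define
\[
\mu^\circ:=(\mathfrak d+|\Xi|^2)\,dx,\qquad \mu:=\mu^\circ+(1_{E\triangle U}+2\psi1_{W^c})\,dx,\qquad S:=D(U)-D(E)+2\int_{W^c}\psi .
\]
By \eqref{identity} and \eqref{ekeland},
\begin{equation}\label{split}
\G=\mu^\circ(\R^3)+S,\qquad(\mu-\mu^\circ)(\R^3)\le S .
\end{equation}

Let $s<1$. At distance at most $s$ from $\partial E$ the density estimate gives $2G_1*1_E\ge c_s>0$, and everywhere $2G_1*1_E\le\psi+2G_1*1_{E\triangle U}$. Therefore
\begin{equation}\label{void}
|O\setminus W|\le C_s\,(\mu-\mu^\circ)(O+B_1)\qquad\text{for }O\subset\{\dist(\cdot,\partial E)\le s\}.
\end{equation}
With $u_E:=2\cdot1_E-1$ we can rewrite \eqref{eq:Xi} as
\begin{equation}\label{eq:XiE}
\int\Xi\cdot\nabla\xi=\int u_E\,\C\xi+\int_{W^c}\xi+O\bigl(\|\xi\|_{C^1}\,\mu(\supp\xi+B_2)\bigr).
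\end{equation}

\subsection{Graphs}

We write $x=(x',x_3)$, denote planar discs by $B'$, and set $\langle\nabla^2h,g\rangle:=-\int\nabla h\otimes\nabla g$. The symbols $\Var$ and $\Cov$ refer to a variable $t$ that is uniformly distributed on $(0,1)$.

\begin{lemma}\label{lem:graph}
Suppose that in the cylinder $B'_\rho\times(-1,1)$ the surface $\partial E$ is the graph of a function $h$ with $\|h\|_{C^1}\le\delta\le\frac1{10}$. Let $r:=2(1+\delta^2)^{-1/2}$, and for $|x'|<\rho-2$ let
\[
\mathfrak q(x'):=\frac r2\int_{B'_r}\Var\bigl(z\cdot\nabla h(x'+tz)\bigr)\,\frac{dz}{4\pi|z|}.
\]
Then, for $|x'|<\rho-2$, $|a|<\rho-3$, and $g\in C_c^1(B'_{\rho-5})$,
\begin{gather}
\mathfrak q(x')\le\int_{-1/2}^{1/2}\mathfrak d(x',x_3)\,dx_3,\label{g1}\\
\min_{p\in\R^2}\int_{B'(a,1/2)}|\nabla h-p|^2\le C\int_{B'(a,1)}\mathfrak q,\label{g2}\\
|\langle\nabla^2h,g\rangle|\le C\|g\|_{H^1}\Bigl(\int_{\supp g+B_2'}\mathfrak q\Bigr)^{1/2}.\label{g3}
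\end{gather}
\end{lemma}

\begin{proof}
Take $z\in B'_r$ and $|z_3|\le\delta|z|$, so that $G_2(z,z_3)\ge\frac r2(4\pi|z|)^{-1}$. Put $X(t):=z\cdot\nabla h(x'+tz)$. We count the solutions of $h(x'+tz)-tz_3=x_3$ with the one-dimensional area formula, and obtain
\[
\int_{-1/2}^{1/2}\omega\,dx_3=\int_0^1|X-z_3|\,dt-\Bigl|\int_0^1X\,dt-z_3\Bigr| .
\]
Since $\int_{-b}^b|X-z_3|\,dz_3=b^2+X^2$ for $|X|\le b$, the integral of the right-hand side over $|z_3|\le\delta|z|$ is $\Var X$. This proves~\eqref{g1}.

For \eqref{g2} let $a=0$, $B':=B'_{1/2}$, and $\Phi(x,y):=(x-y)\cdot(\nabla h(x)-\nabla h(y))$. In the formula $\Var X=\frac12\iint|X(t)-X(s)|^2$ we keep only $s<\frac18$ and $t>\frac78$, and change variables to $x=x'+sz$, $y=x'+tz$. This gives
\[
\|\Phi\|^2_{L^2(B'\times B')}\le C\int_{B'_1}\mathfrak q .
\]
The function $x\mapsto\int_{B'}y\,\Phi(x,y)\,dy$ is a fixed nonzero multiple of $\nabla h(x)$ plus an affine function. Hence $\|\nabla h-p-Mx\|_{L^2(B')}\le C\|\Phi\|$ for some vector $p$ and matrix $M$. Inserting this in the definition of $\Phi$ bounds the symmetric part of $M$ by $C\|\Phi\|$. The skew part obeys the same bound because $\curl\nabla h=0$. This proves~\eqref{g2}.

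Finally, \eqref{g3} follows from \eqref{g2} by a partition of unity at unit scale, since $\langle\nabla^2h,g\rangle$ does not change when a constant vector is subtracted from $\nabla h$.
\end{proof}

\subsection{Sheets}

Where $\mu$ is small, the interface consists of nearly flat sheets.

\begin{lemma}\label{lem:sheets}
For every integer $L\ge10$ there are $C_L$ and $0<\delta_L\le\frac1{2L}$ with the following property. For each $0<\delta\le\delta_L$ there are $L'\ge100L$ and $\epsilon>0$, independent of the configuration, such that the following holds whenever $e(y):=\mu(B(y,L'))\le\epsilon$.
\begin{enumerate}
\item The set $\partial E\cap B(y,L)$ is covered by at most $2L$ \emph{sheets}. Each sheet $\Gamma$ has its own Cartesian coordinates, with $y$ on the $x_3$-axis and $|y_3|\le L+1$, in which it is the graph of a function $h$ on $B'_{3L}$ with
\[
\|h\|_{C^1}\le\delta,\qquad\|h\|_{H^1}^2\le C_L\,e(y).
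\]
In $B'_{3L}\times(-2+\delta,2-\delta)$ we have $E=\{x_3<h\}$. The cylinders $Z_\Gamma:=B'_{2L}\times(-1+\delta,1-\delta)$ of different sheets are disjoint.
\item If also $v(y):=|B(y,L')\setminus W|\le\epsilon$, then there is one system of coordinates, with $y$ on the $x_3$-axis and $|y_3|\le2$, in which $\partial E\cap\bigl(B'_{3L}\times(-2L-1,2L+1)\bigr)$ consists of graphs $x_3=2j+h_j(x')$, $|j|\le L$, with
\[
\|h_j\|_{C^1}\le\delta,\qquad\|h_j\|^2_{H^1}\le C_L\bigl(e(y)+v(y)\bigr).
\]
\end{enumerate}
The statement remains true if $L'$ is increased or $\epsilon$ is decreased.
\end{lemma}

\begin{proof}
We first claim that, for any $\delta'>0$ and suitable $L'$ and $\epsilon$, the surface $\partial E$ is $\delta'$-close in $C^1(B(y,20L))$ to a family of parallel planes. The gaps between these planes are at least $2$, and in case~2 they are exactly $2$.

Otherwise we take counterexamples with $y=0$, $L'\to\infty$, and $\epsilon\to0$, and pass to a limit set $E$. Almost every segment meets $\partial E$ transversally, so $\omega$ converges almost everywhere. By Fatou's lemma, almost every segment of length less than $2$ meets $\partial E$ at most once. In each ball of radius $\frac12$ both $E$ and its complement are then convex. So $\partial E$ is a union of disjoint planes, and their distances are at least $2$. In case~2, equation \eqref{eq:XiE} gives $\C u_E=0$ in the limit. This means that $u_E$ changes sign under translation by $2$ across the planes, so the gaps equal $2$. The claim follows.

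We apply \eqref{g1} and \eqref{g2} to each of the graphs given by the claim, along a chain of overlapping discs. The normal of the graph then differs from a constant vector by at most $(C_Le(y))^{1/2}$ in $L^2$. We take this vector as the $x_3$-axis, and choose the origin so that $h$ has mean zero. Part~1 follows from Poincar\'e's inequality, provided $\delta'$ is small compared with $\delta$.

For part~2 we use the coordinates of the sheet closest to $y$. Then $h_j=l_j+r_j$, where $l_j$ is affine, $l_0=0$, and $\|r_j\|_{H^1}^2\le C_Le(y)$. We test \eqref{eq:XiE} with $\xi=a(x')g(x_3-2j-1)$, where $a\in C_c^\infty(B'_1)$, $g\in C_c^\infty(-\frac12,\frac12)$, and $g(0)=1$. This shows that
\[
\Bigl|\int u_E\,\C\xi\Bigr|\le C\bigl(e(y)+v(y)\bigr)^{1/2}.
\]
The support of $\C\xi$ meets only the sheets $j$ and $j+1$, and the integral vanishes for the flat pattern $h_j=h_{j+1}=0$. Hence
\[
\pm\int u_E\,\C\xi=2\int\bigl[h_j\,\C\xi(x',2j)-h_{j+1}\,\C\xi(x',2j+2)\bigr]\,dx'+O\bigl(\|h_j\|_{L^2}^2+\|h_{j+1}\|^2_{L^2}\bigr).
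\]
An affine function $l(x')$ is harmonic, so integration against $l$ reduces $\C$ to the one-dimensional wave operator:
\[
\int l\,\C\xi(x',2j)\,dx'=\int l\,\C\xi(x',2j+2)\,dx'=\frac12\int l\,a .
\]
Three choices of $a$ now give
\[
\|l_j-l_{j+1}\|_{H^1}\le C_L\bigl(e(y)+v(y)\bigr)^{1/2}+C_L\delta\max_i\|l_i\|_{H^1}.
\]
We sum over $j$, and absorb the last term by taking $\delta_L$ small.
\end{proof}

\section{Proof of the compactness and lower bound in Theorem~\ref{th:limit}}\label{sec:limit}

We drop the index $k$ from $U,V,W,E,R$, and $\mu$. Let
\[
v_\ell(y):=\min\bigl\{|B(y,\ell)\cap W|,\,|B(y,\ell)\setminus W|\bigr\}.
\]
By the relative isoperimetric inequality, the second hypothesis of the theorem implies
\begin{equation}\label{hypV}
\int_{R\Omega'}v_\ell(y)\,dy=O(R)\qquad\text{for all }\ell>0\text{ and }\Omega'\Subset\Omega .
\end{equation}
For later use we prove a slightly stronger result, which implies the theorem by~\eqref{split}.

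\begin{proposition}\label{prop:refined}
The compactness statement of Theorem~\ref{th:limit} holds with the second hypothesis replaced by~\eqref{hypV}. Moreover, fix $\ell,\epsilon_0>0$, and let $\mathcal D$ be the union of all balls of radius $\ell$ whose $\mu$-measure exceeds $\epsilon_0$. Then along a convergent subsequence
\[
\mathcal L:=\liminf R^{-1}\mu^\circ(\R^3\setminus\mathcal D)\ge\G_0(Q).
\]
\end{proposition}

\subsection{Step 1: the line field}

Let $\eta$ be the convolution of a smooth radial probability density on $B_1$ with the uniform probability measure on $\partial B_1$. Define
\[
Q_k(y):=2\int_{\partial E}\eta(y-x)\,\nu(x)\otimes\nu(x)\,d\HH(x).
\]
By the upper density estimate, $Q_k$ and $\nabla Q_k$ are bounded. The uniform measure on the sphere projects onto the uniform measure on $(-1,1)$. Therefore $Q_k\equiv e_3\otimes e_3$ if $\partial E$ consists of the planes $x_3=2j$.

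Take $L'$ and $\epsilon$ from Lemma~\ref{lem:sheets} with $L=10$ and $\delta=\delta_{10}$. We claim that
\begin{equation}\label{gradQ}
|\nabla Q_k(y)|^2\le C\bigl(e(y)+v_{L'}(y)\bigr)\qquad\text{for all }y .
\end{equation}
This is clear unless $e(y)+v_{L'}(y)$ is small. In that case there are two possibilities. If $|B(y,L')\cap W|$ is small, then so is $|B(y,3)\cap E|$. By the lower density estimate $\partial E$ misses $B(y,2)$, and $\nabla Q_k(y)=0$. If $|B(y,L')\setminus W|$ is small, then part~2 of Lemma~\ref{lem:sheets} applies. The quantity $\nabla Q_k(y)$ is a sum of integrals of Lipschitz functions of $(h_j,\nabla h_j)$, and it vanishes when all $h_j$ do. This proves~\eqref{gradQ}.

Since $\mu(\R^3)=O(R)$, it follows from \eqref{hypV} and \eqref{gradQ} that $x\mapsto Q_k(Rx)$ is bounded in $H^1_{\rm loc}(\Omega)$. Along a subsequence it converges in $L^2(\Omega)$ to some $Q\in H^1_{\rm loc}(\Omega)$.

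For any $L$ and $\delta$, the hypotheses of part~2 of Lemma~\ref{lem:sheets} hold at all $y\in R\Omega$ outside a set of volume $o(R^3)$. At such points $Q_k(y)=e_3\otimes e_3+O(\delta)$ in the coordinates of that lemma. Hence $Q=n\otimes n$ is a line field. As $|E\triangle U|=O(R)$, the configurations converge to $(\Omega,Q)$ in the sense of Definition~\ref{def:conv}.

For the same reason, if $\Phi(x,\nu)$ is continuous, compactly supported, and even in $\nu$, then
\begin{equation}\label{varifold}
R^{-3}\int_{\partial E}\Phi(x/R,\nu)\,d\HH\longrightarrow\frac12\int_\Omega\Phi(x,n)\,dx .
\end{equation}
Indeed, up to $o(1)$ the left-hand side is $R^{-3}\int dy\int_{\partial E}\eta(y-x)\Phi(y/R,\nu(x))\,d\HH(x)$. The inner integral is bounded, and it is close to $\frac12\Phi(y/R,n(y/R))$ for most $y\in R\Omega$. For $y\notin R\Omega$ it vanishes outside a set of volume $o(R^3)$, because $|E\setminus R\Omega|=o(R^3)$ and because of the lower density estimate.

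\subsection{Step 2: a single sheet}

Fix $0\le\theta\in C_c^\infty(B_1)$ with $\int\theta=1$, and set $\theta_y(x):=\theta((x-y)/L)$. Take $\delta=\delta_L$ in Lemma~\ref{lem:sheets}, with $L'\ge L+2\ell$ and $\epsilon\le\epsilon_0$. We call $y$ \emph{good} if $e(y)\le\epsilon$. For good $y$ the function $\theta_y$ vanishes on $\mathcal D$.

Let $y$ be good and let $\Gamma$ be one of its sheets. In the coordinates of $\Gamma$ we define
\[
\vartheta(x'):=\theta_y(x',0),\qquad\bar A:=\langle\nabla^2h,\vartheta\rangle,\qquad e_\Gamma:=\mu^\circ(Z_\Gamma).
\]
The matrix $\bar A$ is symmetric. We have $\|\nabla\vartheta\|_{H^1}\le C$ and $\|\vartheta\|_{H^1}\le CL$. Here and below $C$ does not depend on $L$. We write $q(\cdot,\cdot)$ for the symmetric bilinear form of $q$.

\begin{lemma}\label{lem:dual}
For every symmetric $2\times2$ matrix $A_0$,
\[
\int_{Z_\Gamma}\theta_y\,d\mu^\circ\ge2q(A_0,\bar A)-q(A_0)\int\vartheta-\frac CL\bigl(e_\Gamma+L^2|A_0|^2\bigr)-C_L|A_0|\,e(y).
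\]
\end{lemma}

\begin{proof}
We call an error \emph{acceptable} if it is bounded by the last two terms. Errors of size $C|A_0|e_\Gamma^{1/2}$ are acceptable. So is the replacement of $\theta_y(x)$ by $\vartheta(x')$ on the left. If $\tilde\vartheta$ is an average of translates of $\vartheta$ by vectors of length at most $2$, then $\|\tilde\vartheta-\vartheta\|_{H^1}\le C$. By \eqref{g1} and \eqref{g3},
\begin{equation}\label{commute}
\langle\nabla^2h,\tilde\vartheta\rangle=\bar A+O(e_\Gamma^{1/2}),\qquad|\bar A|\le CLe_\Gamma^{1/2}.
\end{equation}

\emph{The term $\mathfrak d$.} With $X(t)=z\cdot\nabla h(x'+tz)$ and $\alpha:=A_0z\cdot z$ we have $\Var X\ge2\alpha\Cov(X,t)-\alpha^2/12$. An integration by parts in $t$, justified by mollifying $h$, gives
\[
\int\vartheta(x')\Cov(X,t)\,dx'=\int_0^1\frac{t(1-t)}2\,\langle\nabla^2h,\vartheta(\cdot-tz)\rangle z\cdot z\,dt=\frac1{12}\bar Az\cdot z+O(e_\Gamma^{1/2}).
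\]
The mean of $(A\zeta\cdot\zeta)^2$ over unit vectors $\zeta\in\R^2$ is $\frac18((\tr A)^2+2|A|^2)$. Hence
\[
\frac r2\int_{B_r'}\frac{(Az\cdot z)^2}{48\pi|z|}\,dz=\Bigl(\frac r2\Bigr)^6q_1(A),\qquad q_1(A):=\frac{(\tr A)^2+2|A|^2}{30}.
\]
Since $(r/2)^6=1+O(L^{-2})$, we conclude from \eqref{g1} and \eqref{commute} that, up to acceptable errors,
\[
\int_{Z_\Gamma}\vartheta\,\mathfrak d\ge2q_1(A_0,\bar A)-q_1(A_0)\int\vartheta .
\]

\emph{The term $|\Xi|^2$.} Approximating $\frac12(1-t^2)$, we choose an even smooth function $g$, supported in $|t|\le1-1/L$, with
\[
|g|+|g'|\le C,\qquad\int g=\tfrac23,\qquad\int g'^2\le\tfrac23+C/L .
\]
Let $b:=\frac12\tr A_0$ and $\xi:=b\,\vartheta(x')g(x_3)$. We use $|\Xi|^2\ge2bg'\Xi_3-b^2g'^2$ and $\|\nabla\vartheta\|_{L^2}\le C$. Up to acceptable errors this gives
\[
\int_{Z_\Gamma}\vartheta|\Xi|^2\ge2\int\Xi\cdot\nabla\xi-\frac23b^2\int\vartheta .
\]
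By \eqref{eq:XiE} and \eqref{void} we may replace $\int\Xi\cdot\nabla\xi$ by $\int u_E\,\C\xi$. The function $\C\xi$ is even in $x_3$, and on its support $E=\{x_3<h\}$. Therefore
\[
\int u_E\,\C\xi=2\int\!\!\int_0^{h(x')}\C\xi\,dx_3\,dx'=2\int h(x')\,\C\xi(x',0)\,dx'+O\bigl(C_L|b|\,e(y)\bigr).
\]
Let $\varkappa(s)$ be the mean of $\vartheta$ over the circle $\partial B'(x',s)$. Then
\[
r\,\mathcal M_r\xi(x',0)=\frac b2\int_{-r}^rg(t)\,\varkappa\bigl(\sqrt{r^2-t^2}\bigr)\,dt,
\]
and $\varkappa'(s)$ is $s/2$ times the mean of $\Delta\vartheta$ over $B'(x',s)$. So \eqref{kirchhoff} gives
\[
\C\xi(x',0)=\frac b4\int g(t)\,\Delta\vartheta_t(x')\,dt,
\]
where $\vartheta_t(x')$ is the mean of $\vartheta$ over $B'(x',\sqrt{1-t^2})$. By \eqref{commute}, $\int u_E\,\C\xi=\frac b3\tr\bar A$ up to acceptable errors. With the same proviso,
\[
\int_{Z_\Gamma}\vartheta|\Xi|^2\ge2q_2(A_0,\bar A)-q_2(A_0)\int\vartheta,\qquad q_2(A):=\tfrac16(\tr A)^2 .
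\]
The lemma follows because $q_1+q_2=q$.
\end{proof}

\subsection{Step 3: summing over the sheets}

The surface $\partial E$ need not be twice differentiable, so we measure its curvature by first variations. Let $f_1,\dots,f_6$ be a basis of the space of functions $f(\nu)=N\nu\cdot\nu/|\nu|$, where $N$ is a symmetric $3\times3$ matrix. For $X=(X_1,\dots,X_6)$ with $X_i\in C_c^\infty(\R^3;\R^3)$ we set
\[
T_X(x,\nu):=\sum_i\Bigl[f_i(\nu)\dv X_i-\nu\cdot\bigl(\nabla f_i(\nu)\cdot\nabla\bigr)X_i\Bigr],\qquad
B_X(x,\nu):=\sum_i(X_i\cdot\nu)\,D^2f_i(\nu).
\]
The integral of $T_X$ over a surface is the sum of the first variations of $\int f_i(\nu)$ along $X_i$. On a smooth surface it equals the integral of $B_X:\nabla\nu$. By homogeneity $B_X$ is a symmetric form on $\nu^\perp$. Let $q^*(B):=\sup_A\,(B:A-q(A))$, where $A$ runs over the symmetric forms on $\nu^\perp$. Both $T_X$ and $q^*(B_X)$ are even in $\nu$.

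\begin{lemma}\label{lem:global}
For every $X$ we have $\displaystyle\frac12\int_\Omega\bigl[T_X-q^*(B_X)\bigr](x,n)\,dx\le\mathcal L$.
\end{lemma}

\begin{proof}
Constants may now depend on $X$. Let $Y^y:=R^{-1}\theta_y\,X(\cdot/R)$. Since $L^{-3}\int\theta_y\,dy=1$,
\[
L^{-3}\int dy\int_{\partial E}T_{Y^y}=R^{-2}\int_{\partial E}T_X(x/R,\nu).
\]
The field $Y^y$ vanishes unless $y$ lies in a set of volume $O(R^3)$, and we only consider such $y$.

Let $y$ be good and $\Gamma$ one of its sheets. The integral $\int_\Gamma T_{Y^y}$ is the integral over $x'$ of a smooth function of $(x',h,\nabla h)$, whose derivatives are $O(C_L/R)$. We expand it to first order in $(h,\nabla h)$. The terms of order zero and one can be read off from the case of smooth $h$, where the tangential part of $\nabla\nu$ is $-\nabla^2h$ to first order. We then freeze $X$ at $y/R$. With $B:=B_X(y/R,e_3)$, the result is
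\[
\int_\Gamma T_{Y^y}=-R^{-1}B:\bar A+O\bigl(C_LR^{-1}e(y)+C_LR^{-2}e(y)^{1/2}\bigr).
\]
In Lemma~\ref{lem:dual} we choose $A_0$ such that $2q(A_0,A)=-R^{-1}B:A$ for all $A$. Then $|A_0|\le C/R$ and $q(A_0)=R^{-2}q^*(B)$. Furthermore
\[
q^*(B)\int\vartheta=\int_\Gamma\theta_y\,q^*(B_X(x/R,\nu))+O\bigl(L^2\delta+L^3/R\bigr).
\]
We sum over the at most $2L$ sheets, whose cylinders are disjoint and lie in $B(y,4L)$. This gives
\begin{multline*}
\int\theta_y\,d\mu^\circ\ge\int_{\partial E}\Bigl[T_{Y^y}-R^{-2}\theta_y\,q^*(B_X(x/R,\nu))\Bigr]\\
-\frac CL\Bigl(\mu^\circ(B(y,4L))+L^3R^{-2}\Bigr)-C_L\bigl(R^{-1}e(y)+R^{-3}\bigr).
\end{multline*}
If $y$ is not good, then $|\int_{\partial E}T_{Y^y}|\le C_L/R\le C_Le(y)/(\epsilon R)$. After enlarging $C_L$, the same inequality therefore holds with zero on the left.

We integrate with respect to $L^{-3}dy$ and use $\mu(\R^3)=O(R)$. We obtain
\[
R^{-1}\mu^\circ(\R^3\setminus\mathcal D)\ge R^{-3}\int_{\partial E}\bigl[T_X-q^*(B_X)\bigr](x/R,\nu)-\frac CL-\frac{C_L}R .
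\]
Now let $k\to\infty$, using \eqref{varifold}, and then $L\to\infty$.
\end{proof}

\subsection{Admissibility and the lower bound}

First let $X$ have compact support in $\Omega$. An integration by parts, with local $H^1$ choices of $n$, gives
\[
\int_\Omega T_X(x,n)\,dx=\int_\Omega\Bigl[B_X(x,n):\nabla n+\sum_iX_i\cdot\bigl(\curl n\times\nabla f_i(n)\bigr)\Bigr]dx .
\]
In this form Lemma~\ref{lem:global} extends by mollification to all bounded measurable $X$ with compact support in $\Omega$. For $f(\nu)=N\nu\cdot\nu/|\nu|$ we have
\[
\nabla f(n)=2Nn-(Nn\cdot n)n,\qquad D^2f(n)=2N-(Nn\cdot n)I\quad\text{on }n^\perp .
\]
As $N$ varies, the first expression runs through $\R^3$ and the second through all symmetric forms on $n^\perp$.

If all $X_i$ are orthogonal to $n$, then $B_X=0$ and the left-hand side in Lemma~\ref{lem:global} is linear in $X$. It is bounded above, so it vanishes. Hence, almost everywhere, $\curl n\times w$ is parallel to $n$ for every $w\in\R^3$. This forces $\curl n=0$. In particular $\nabla n$ is a symmetric form on $n^\perp$.

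Next we take the $X_i$ parallel to $n$. We choose them so that $B_X:A=2q(\nabla n,A)$ for all $A$ on a relatively compact subset of $\Omega$ where $\nabla n$ is bounded, and $X=0$ elsewhere. This choice does not depend on the sign of $n$. Exhausting $\Omega$ by such subsets gives $\frac12\int_\Omega q(\nabla n)\le\mathcal L$. This is the lower bound, and it shows that $Q\in H^1(\Omega)$.

Finally we use $f(\nu)=|\nu|$ with a single field $X\in C_c^\infty(\R^3;\R^3)$. Then $T_X=(I-Q):\nabla X$, and Lemma~\ref{lem:global} gives
\[
\frac12\int_{\partial\Omega}X\cdot(I-Q)\nu_\Omega\le\mathcal L+C\|X\|_{L^2}+C\|X\|_{L^2}^2 .
\]
By cutting $X$ off away from $\partial\Omega$ we can make its $L^2$-norm arbitrarily small without changing the left-hand side. Since $X$ is arbitrary, $(I-Q)\nu_\Omega=0$. This completes the proof of Proposition~\ref{prop:refined} and of Theorem~\ref{th:limit}.\qed

\section{Onions}\label{sec:onion}

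\subsection{Overview of the proof}

Theorem~\ref{th:onion} follows from Proposition~\ref{prop:refined} and three lemmas. The first shows that the last term in \eqref{eq:FG} acts as a surface energy.

\begin{lemma}\label{lem:surface}
There is a universal constant $C_1$ such that for every configuration there is a set $W'\supset W$ with
\[
|W'\setminus W|\le C_1S\qquad\text{and}\qquad P(V)-P(U)\ge P(W')-C_1S .
\]
\end{lemma}

The second says that a nearly isoperimetric set has little boundary in its interior.

\begin{lemma}\label{lem:ball}
Let $\hat W$ be sets with $|B_R|\le|\hat W|\le|B_R|+O(R)$ and $\Delta:=P(\hat W)-4\pi R^2=O(R)$ as $R\to\infty$. After translations, $|\hat W\triangle B_R|=o(R^3)$, and for each $\kappa<1$ and large $R$ we have $P(\hat W;B_{\kappa R})\le2\Delta$.
\end{lemma}

The third identifies the best field in a ball.

\begin{lemma}\label{lem:radial}
Every admissible $Q$ on $B_1$ satisfies $\G_0(Q)\ge\frac{28\pi}{15}$, with equality only for the radial field.
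\end{lemma}

Assume these lemmas, and set $c_*:=1/(2C_1)$. By \eqref{eq:FG}, \eqref{split}, and Lemma~\ref{lem:surface}, for $c_v\le c_*$ we have
\begin{equation}\label{master}
F-2M-4\pi\sigma R^2\ge\mu^\circ(\R^3)+\tfrac12S+c_0\bigl(P(W)-4\pi R^2\bigr)+c_v\bigl(P(W')-4\pi R^2\bigr).
\end{equation}
By the isoperimetric inequality all four terms on the right are nonnegative.

Take a sequence as in Theorem~\ref{th:onion}. By \eqref{upper} the left-hand side of \eqref{master} is at most $\frac{28\pi}{15}R+o(R)$. In particular $\G=O(R)$. Let $\hat W:=W$ if $c_0>0$, and $\hat W:=W'$ otherwise. Lemma~\ref{lem:ball} applies to $\hat W$. Since
\begin{equation}\label{vhat}
v_\ell(y)\le C_\ell\,P(\hat W;B(y,\ell))+|B(y,\ell)\cap\hat W\setminus W| ,
\end{equation}
the hypotheses of Proposition~\ref{prop:refined} hold with $\Omega=B_1$. Every subsequence thus has a further subsequence that converges to an admissible $Q$, and along it
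\[
\frac{28\pi}{15}\le\G_0(Q)\le\liminf R^{-1}\mu^\circ(\R^3\setminus\mathcal D)\le\limsup R^{-1}\bigl(F-2M-4\pi\sigma R^2\bigr)\le\frac{28\pi}{15}.
\]
Equality holds throughout. This proves \eqref{devel} and part~1 of the theorem. It also shows that
\begin{equation}\label{small}
S=o(R),\qquad\Delta=o(R),\qquad\mu(\mathcal D)=o(R)\quad\text{for all }\ell,\epsilon_0 .
\end{equation}
We deduce part~2 from \eqref{small} in Section~\ref{sec:nested}.

\subsection{Proof of Lemma~\ref{lem:surface}}

Let $Z_s:=\{\dist(\cdot,\partial E)<s\}$ and $\mathcal N:=(U\triangle E)\cup(Z_{1/2}\setminus W)$. By \eqref{split} and \eqref{void}, $|\mathcal N|\le CS$. In $Z_{1/2}\setminus\mathcal N$ the sets $U$, $V^c$, and $E$ coincide.

By the coarea formula we can choose $Z=Z_s$, with $\frac14<s<\frac12$, such that $\HH(\partial Z\cap\mathcal N)\le CS$. We can also arrange that $Z$ has finite perimeter, that $\partial Z$ carries no perimeter of $U$, $V$, or $W$, and that the traces of these sets on $\partial Z$ are their restrictions.

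In \eqref{almostmin} we take as $E'$ the set that equals $E$ outside $Z$ and equals $U$, respectively $V^c$, inside $Z$. This gives
\[
P(E)\le P(U;Z)+CS,\qquad P(E)\le P(V;Z)+CS .
\]
On the other hand, $\frac43(P(U)-P(E))\le D(U)-D(E)+4|U\triangle E|\le5S$. Therefore
\[
P(U;Z^c)\le CS\qquad\text{and}\qquad P(V;Z)\ge P(U)-CS .
\]
With $W':=W\cup Z$ we have $|W'\setminus W|\le|\mathcal N|$ and
\[
P(W')\le P(W;Z^c)+\HH(\partial Z\cap\mathcal N)\le P(V;Z^c)+P(U;Z^c)+CS\le P(V)-P(U)+CS.\qed
\]

\subsection{Proof of Lemma~\ref{lem:ball}}

The first statement follows from the quantitative isoperimetric inequality~\cite{FMP}. Let $w(r):=|B_r\setminus\hat W|$. For almost every $r$,
\[
4\pi R^2\le P(\hat W\cup B_r)=P(\hat W)-P(\hat W;B_r)+w'(r),
\]
so that $P(\hat W;B_r)\le\Delta+w'(r)$. The isoperimetric inequality for $B_r\setminus\hat W$ then gives $c\,w^{2/3}\le\Delta+2w'$.

If $w'>\Delta$ almost everywhere on $(\kappa R,R)$, then $w>0$ and $(w^{1/3})'\ge c$ there. This contradicts $w(R)=o(R^3)$. Hence $w'(r)\le\Delta$ on a subset of $(\kappa R,R)$ of positive measure, and $P(\hat W;B_{\kappa R})\le2\Delta$.\qed

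\subsection{Proof of Lemma~\ref{lem:radial}}

Choose $n\in H^1(B_1;S^2)$ with $Q=n\otimes n$. On $\partial B_1$ the function $n\cdot x$ belongs to $H^{1/2}$ and takes only the values $\pm1$. It is therefore constant, and we may assume that $n=x$ there.

Let $\kappa_1,\kappa_2$ be the eigenvalues of $\nabla n$ on $n^\perp$. The expression $2\kappa_1\kappa_2=(\dv n)^2-\tr(\nabla n)^2$ is a null Lagrangian. Its integral thus has the same value as for the identity map, which is $8\pi$. Since
\[
q(\nabla n)=\tfrac{14}{15}\kappa_1\kappa_2+\tfrac4{15}(\kappa_1-\kappa_2)^2,
\]
we obtain $\G_0(Q)\ge\frac{28\pi}{15}$. In the case of equality $\kappa_1=\kappa_2$, and hence $\int|\nabla n|^2=8\pi$. By a theorem of Brezis, Coron, and Lieb~\cite[Theorem 7.1]{BCL}, the map $x/|x|$ is the unique minimiser of the Dirichlet energy in $H^1(B_1;S^2)$ with these boundary values. Its energy is $8\pi$, so $n=x/|x|$.\qed

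\subsection{The layers are closed and nested}\label{sec:nested}

Let $E_k$ be the set $E$ of Section~\ref{sec:param}. By \eqref{split} and \eqref{small}, $|E\triangle U|=o(R)$. Fix $\kappa<1$, and take $L'$ and $\epsilon$ from Lemma~\ref{lem:sheets} with $L=10$ and a small $\delta$.

We call $y\in B_{\kappa R}$ a \emph{defect} if $e(y)>\epsilon$ or $v_{L'}(y)>\epsilon$. By \eqref{vhat}, \eqref{small}, and Lemma~\ref{lem:ball}, any disjoint family of balls $B(y,L')$ centred at defects has $o(R)$ members. The defects are therefore covered by $o(R)$ balls of radius $2L'$. By repeatedly replacing two intersecting balls with a ball that contains both, we obtain disjoint closed balls $D_i$ that cover the defects, with radii $r_i\ge1$ and $\sum r_i=o(R)$. Choose $\rho\le\kappa R$, with $\rho=\kappa R-o(R)$, such that $\partial B_\rho$ meets none of them. The set
\[
O:=B_\rho\setminus\bigcup_iD_i
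\]
is simply connected. Any two of its points can be joined in $O$ by a path of length at most twice their distance.

On $O$ we have $v_{L'}\le\epsilon$. By continuity and connectedness, the minimum that defines $v_{L'}$ is attained by the same term throughout $O$. This term is $|B(y,L')\setminus W|$, because $W$ fills most of $B_R$. So part~2 of Lemma~\ref{lem:sheets} applies at every point of $O$.

Near such a point let $d_j$ be the distance to the sheet $j$. Between the sheets $j$ and $j+1$ we define the \emph{phase}
\[
\Theta:=2j+\frac{2d_j}{d_j+d_{j+1}},\qquad\text{so that}\qquad\nabla\Theta=e_3+O(\delta).
\]
Two local definitions differ by a map $\Theta\mapsto\pm\Theta+2i$ with $i\in\mathbb Z$. As $O$ is simply connected, they can be combined into a single function on $O$, with $\partial E\cap O=\Theta^{-1}(2\mathbb Z)$. It is Lipschitz with a universal constant. We extend it to $B_\rho$ with the same constant, and subtract an even integer so that $|\Theta(0)|\le1$.

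We claim that, after a change of sign if necessary,
\begin{equation}\label{phase}
\sup_{x\in B_\rho}\bigl|\Theta(x)-|x|\bigr|=o(R).
\end{equation}
For every smaller value of $\delta$, Lemma~\ref{lem:sheets} applies outside a set of volume $o(R^3)$. Together with part~1 of the theorem, this shows that $(\nabla\Theta\otimes\nabla\Theta)(Rx)\to x\otimes x/|x|^2$ in measure. Every uniform limit of $R^{-1}\Theta(R\,\cdot)$ is therefore radial, with slope $\pm1$ almost everywhere.

It remains to see that the slope does not change sign. Fix $\kappa'>0$, and consider the segments $\{s\zeta:\kappa'R<s<\rho\}$ with $|\zeta|=1$. The directions for which the segment meets some $D_i$ have measure $o(1)$. The functions $Q_k(R\,\cdot)$ are bounded in $H^1(B_\kappa)$ and converge in $L^2$. By Fubini's theorem and the one-dimensional inequality $\|f\|_\infty^2\le C\|f\|_{L^2}\|f\|_{H^1}$, we can choose $\zeta=\zeta_k$ so that the segment lies in $O$ and $Q_k-\zeta\otimes\zeta\to0$ uniformly on it. At each point of this segment the local axis $e_3$ is close to $\pm\zeta$, so $\Theta$ is monotone along the segment. Hence the limit is monotone on $(\kappa',\kappa)$ for every $\kappa'$, and \eqref{phase} follows.

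The sets $\Theta(D_i)$ contain at most $C\sum r_i=o(R)$ even integers. We discard these, and also the $o(R)$ even integers that lie within the error \eqref{phase} of $0$ or $\rho$. For each remaining $2j\in(0,\rho)$, the level set $\Theta^{-1}(2j)$ is a compact subset of $O$. It is thus a finite union of components of $\partial E$. By \eqref{phase} it lies within $o(R)$ of the sphere of radius $2j$, and it separates the origin from $\partial B_\rho$. One of its components therefore encloses the origin. Renumbering these components changes their indices by $o(R)$. Letting $\kappa\to1$ along a diagonal sequence completes the proof of Theorem~\ref{th:onion}.\qed

\section{A neutral homopolymer}\label{sec:neutral}

In this section we prove Proposition~\ref{prop:neutral}. Let $W$ be the spheroid with semi-axes $aR,aR,bR$, where $a^2b=1$ and $b>1$. Let $U=\{x\in W:\Lambda(x_3+t)=1\}$ and $V=W\setminus U$. We evaluate the formula \eqref{def:F}, ignoring for the moment that $|U|\ne|V|$, and average over $t\in(0,4)$. The perimeter terms have the average $\frac23|W|+(c_0+\frac23)P(W)$.

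The autocorrelation of $2\Lambda-1$ is $\sum_k2k^{-2}\cos ks$, where $k$ runs over the positive odd multiples of $\pi/2$. For $r=|z|\le2R$ we have
\[
|B_R\cap(B_R+z)|=g(r):=|W|-\pi R^2r+\tfrac\pi{12}r^3 .
\]
After a linear change of variables, the average of the $H^{-1}$-term is $\sum_k2k^{-2}I(bk)$, where
\[
I(\lambda):=\int_0^{2R}g(r)\,r\int_0^1\frac{\cos(\lambda rs)}{\beta(s)}\,ds\,dr,\qquad\beta(s)^2:=a^2+(b^2-a^2)s^2 .
\]
Let $\gamma:=(b^2-a^2)\beta^{-3}$, so that $(1/\beta)'=-s\gamma$ and $b^{-1}+\int_0^1\gamma=b^2$. We integrate by parts once in $s$ and twice in $r$, using $g(2R)=g'(2R)=0$. This gives
\[
I(\lambda)=\frac{b^2|W|}{\lambda^2}-\frac1{\lambda^3}\int_0^{2R}g''(r)\Bigl(\frac{\sin\lambda r}b+\int_0^1\gamma(s)\frac{\sin(\lambda rs)}s\,ds\Bigr)dr .
\]
The inner integral is bounded, and it tends to $\frac\pi2\gamma(0)$ as $\lambda r\to\infty$. Since $g''=\pi r/2$ and $\sum_k2k^{-4}=\frac13$, the average of $F$ equals
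\[
2M+\bigl(c_0+\tfrac23\bigr)P(W)-\pi^2\,\frac{b^2-a^2}{a^3b^3}\Bigl(\sum_kk^{-5}\Bigr)R^2+o(R^2).
\]
As $b\downarrow1$, the difference $P(W)/R^2-4\pi$ is of second order in $b-1$, while the negative term is of first order. We fix $b$ such that the total coefficient of $R^2$ is less than $4\pi(c_0+\frac23)$. It does not depend on $c_v$, so it is also less than $4\pi\sigma$ when $c_v$ is close to $\frac23$. Some value of $t$ does at least as well as the average.

It remains to correct the volumes. The area of the horizontal sections of $W$ has a second derivative with total mass $O(R)$. Two integrations by parts therefore give $|U|-|V|=O(R)$. We carry out the construction with $R-C/R$ in place of $R$, so that $|U|$ and $|V|$ both lie between $M-O(R)$ and $M$. We supply the missing volumes by $O(R)$ balls of volume at most $1$, placed far from $W$ and from each other. This changes $F$ by $O(R)$, and the proposition follows.\qed

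\end{document}
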